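\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\tree}{\mathcal T_o}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{An elementary bound on the occupation measure\\
of balls in Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyons, Peres, Sun and Zheng proved that a finite-range, symmetric random
walk on a transient Cayley graph spends expected time $O(r^{5/2})$ in a ball
of radius $r$. We give an elementary proof that needs neither Gromov's
theorem nor the structure theory of approximate groups. It yields the bound
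$O(r^2)$ that they conjectured.
\end{abstract}

\section{Introduction}

Let $G$ be a Cayley graph of a finitely generated group $\Gamma$ with
identity $o$. Write $B(o,r)$ for the ball of radius $r\ge1$ about $o$ and
$V(r)$ for its size. The occupation time of this ball by a random walk $S$
started at $o$ is $L_r:=|\{n\ge0:S_n\in B(o,r)\}|$. The notation
$a\lesssim b$ means $a\le Cb$, where $C$ depends only on the graph and the
step distribution.

For finite-range, symmetric walks on transient Cayley graphs, Lyons, Peres,
Sun and Zheng \cite{LPSZ} proved that
\begin{equation}\label{eq:LPSZ}
\E[L_r]\lesssim r^2\sqrt{\log V(r)}\lesssim r^{5/2},
\end{equation}
and conjectured that $\E[L_r]\lesssim r^2$. Their proof rests on the
structure theorem for approximate groups \cite{BGT}, the diffusive estimate
of \cite{LeePeres}, and the return-probability bound of \cite{LOG}. Groups
of polynomial growth are treated separately, through Gromov's theorem and
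Varopoulos' heat-kernel estimate. Hutchcroft \cite{Hutchcroft} later proved
the conjecture for groups of superpolynomial growth whose spectral profile
is slowly varying.

We prove \eqref{eq:LPSZ} without any of these results, and the logarithm
does not arise.

\begin{theorem}\label{thm:main}
Let $G$ be a transient Cayley graph of $\Gamma$, and let $S$ be a
finite-range, symmetric random walk whose steps generate $\Gamma$. Then
\[
\E[L_r]\lesssim r^2 .
\]
In particular, \eqref{eq:LPSZ} holds.
\end{theorem}

The proof in \cite{LPSZ} likewise takes the steps to generate $\Gamma$,
after passing to a subgroup and its own Cayley graph. Some such convention
is needed, as a walk confined to a line in $\Z^3$ shows.

Besides basic Hilbert-space theory and group theory, the proof quotes two
textbook facts: graphs of at most quadratic growth are recurrent, and groups
quasi-isometric to $\Z$ are virtually cyclic. The nonamenable case takes two
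lines. For amenable $\Gamma$, we ask whether a subgroup of finite index maps
onto $\Z$. If so, counting disjoint translates shows that product sets grow
faster than quadratically, and Nash's method \cite{Nash} applies. If not, a
harmonic embedding turns the walk into a martingale that spreads in more
than two dimensions.

The martingale case follows known ideas. Its covariance computation is due
to Ozawa \cite{Ozawa} and Erschler--Ozawa \cite{EO}, and Peres and Zheng used
such martingales for small-ball estimates on groups without Shalom's property
$H_{\mathrm{FD}}$ (unpublished; see \cite[Section 4.2.2]{Zheng}). The step
that appears to be new is to start Nash's method from a positive-definite
function of nearly minimal mass, and to test minimality against pointwise
powers.

That step also applies to the component $\tree$ of $o$ in the wired spanning
forest (WSF) of $G$, for which \cite{LPSZ} gives
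$\E|\tree\cap B(o,r)|\lesssim r^4\log^{3/2}V(r)$.

\begin{theorem}\label{thm:wsf}
On every infinite Cayley graph, $\E|\tree\cap B(o,r)|\lesssim r^4$.
\end{theorem}

This supplementary result, unlike Theorem~\ref{thm:main}, does use
\cite{BGT}.

\section{Occupation measure of balls}

\subsection{Preliminaries}

Transience will be used only through the following consequence:
\begin{equation}\tag{T}\label{eq:T}
\text{no subgroup of finite index in $\Gamma$ is generated by two commuting
elements.}
\end{equation}
Indeed, such a subgroup would give $V(r)\lesssim r^2$, and $G$ would be
recurrent by the Nash-Williams criterion \cite[Chapter 2]{LP}. In
particular, $\Gamma$ is infinite.

Let $\mu$ be the law of $S_1$. Replacing $\mu$ by $(\delta_o+\mu)/2$ doubles
$\E[L_r]$, and changing generators distorts distances by a bounded factor.
So we assume that $\mu(o)\ge1/2$ and that the support of $\mu$ is $B(o,1)$.
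Let $p$ be the least positive value of $\mu$, and let $|x|$ be the distance
from $o$ to $x$.

All representations are orthogonal representations on real Hilbert spaces.
For a representation $\pi$, the operator $P_\pi:=\E[\pi(S_1)]$ is
self-adjoint, with $0\le P_\pi\le I$ and $P_\pi^n=\E[\pi(S_n)]$. Since
\begin{equation}\label{eq:energy}
\E\|\pi(S_1)\xi-\xi\|^2=2\ip{(I-P_\pi)\xi}{\xi},
\end{equation}
a vector fixed by $P_\pi$ is fixed by $\pi$. For the representation on
$\ell^2(\Gamma)$ by right translations, $P_\pi$ is the transition operator
of $S$, which we denote by $P$.

A \emph{cocycle} is a map $b$ from $\Gamma$ to the space of $\pi$ such that
$b(xy)=b(x)+\pi(x)b(y)$. An example is $b(x)=\pi(x)\xi-\xi$. Every cocycle
satisfies $b(o)=0$ and $\|b(xy)\|\le\|b(x)\|+\|b(y)\|$, and therefore
\begin{equation}\label{eq:lip}
\|b(x)\|^2\le p^{-1}|x|^2\,\E\|b(S_1)\|^2 .
\end{equation}

Finally, write $A^n$ for the set of products of $n$ elements of $A$. For a
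fixed $d>0$, we say that $\Gamma$ has property $(U_d)$ if, for some $c>0$,
\[
|A^n|\ge c\,n^d|A|\quad\text{for all $n\ge1$ and all finite symmetric sets
$A\supseteq B(o,1)$.}
\]

\subsection{Proof of Theorem~\ref{thm:main}}

We need three lemmas. The first converts growth of product sets into a
small-ball estimate.

\begin{lemma}\label{lem:nash}
If $\|P\|=1$ and $\Gamma$ has property $(U_d)$, then for $n\ge0$ and
$r\ge1$,
\[
\P[S_n\in B(o,r)]\lesssim(1+n/r^2)^{-d/2}.
\]
\end{lemma}

\begin{proof}
Let $\K$ be the set of nonnegative, finitely supported functions of the form
$\psi(x)=\ip{\pi(x)\xi}{\xi}$, where $\pi$ is a representation and
$\|\xi\|=1$. Put $\lambda(\psi):=1-\E[\psi(S_1)]$. Because
$2(1-\psi(x))=\|\pi(x)\xi-\xi\|^2$, the function $\sqrt{1-\psi}$ is symmetric
and subadditive, and \eqref{eq:lip} gives
\begin{equation}\label{eq:flat}
1-\psi(x)\le p^{-1}|x|^2\lambda(\psi).
\end{equation}
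As $\Gamma$ is infinite, this forces $\lambda(\psi)>0$. The pointwise power
$\psi^k$ belongs to $\K$ (use $\xi^{\otimes k}$), and
$\lambda(\psi^k)\le k\lambda(\psi)$. We claim that
\begin{equation}\label{eq:power}
\|\psi^k\|_1\lesssim k^{-d/2}\|\psi\|_1
\qquad\text{for integers }1\le k\le p/\lambda(\psi).
\end{equation}
Let $A_t:=\{x:1-\psi(x)\le\min(t,1/2)\}$, so that $|A_t|\le2\|\psi\|_1$. If
$1/k\le t\le1/2$, then $A_t\supseteq B(o,1)$ by \eqref{eq:flat}, and
$A_t^n\subseteq A_{1/2}$ for $n=\lfloor(2t)^{-1/2}\rfloor$ by subadditivity.
Thus $(U_d)$ gives $|A_t|\lesssim t^{d/2}\|\psi\|_1$. The same bound is
trivial for $t>1/2$. Summing separately outside and inside $A_{1/2}$ proves
the claim:
\[
\|\psi^k\|_1\le2^{1-k}\|\psi\|_1+\sum_{j\ge1}e^{1-j}|A_{j/k}|
\lesssim k^{-d/2}\|\psi\|_1 .
\]

Now set $\epsilon:=p/(2r^2)$. Since $\|P\|=1$, some finitely supported unit
vector $f\in\ell^2(\Gamma)$ has $\ip{Pf}{f}\ge1-\epsilon$. Taking $\xi=|f|$
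shows that $\K$ contains functions with $\lambda\le\epsilon$. Among all of
them, choose $\phi(x)=\ip{\pi(x)\xi}{\xi}$ with $\|\phi\|_1$ at most twice
the infimum, which is at least $1$. The numbers
\[
a_n:=\E[\phi(S_n)]=\ip{P_\pi^n\xi}{\xi}
\]
are positive and nonincreasing, with $a_0=1$. By \eqref{eq:flat},
$\phi\ge1/2$ on $B(o,r)$, so $\P[S_n\in B(o,r)]\le2a_n$.

Fix $n$, let $S'$ be an independent copy of $S$, and define
\[
\psi(x):=\frac{\ip{\pi(x)P_\pi^n\xi}{P_\pi^n\xi}}{a_{2n}}
=\frac{\E[\phi(S'_n\,x\,S_n)]}{a_{2n}} .
\]
Then $\psi\in\K$, $\|\psi\|_1=\|\phi\|_1/a_{2n}$, and
$\lambda(\psi)=1-a_{2n+1}/a_{2n}$. If $\lambda(\psi)\le\epsilon$, take
$k:=\lfloor\epsilon/\lambda(\psi)\rfloor$. Then $\lambda(\psi^k)\le\epsilon$,
so the choice of $\phi$ and \eqref{eq:power} give
\[
\|\phi\|_1\le2\|\psi^k\|_1\lesssim
\bigl(\lambda(\psi)/\epsilon\bigr)^{d/2}\,\|\phi\|_1/a_{2n}.
\]
Hence $\lambda(\psi)\gtrsim\epsilon\,a_{2n}^{2/d}$, which is also true if
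$\lambda(\psi)>\epsilon$. It follows that
\[
a_{2n+2}^{-2/d}-a_{2n}^{-2/d}
\ge a_{2n}^{-2/d}\bigl((1-\lambda(\psi))^{-2/d}-1\bigr)
\ge\tfrac2d\,a_{2n}^{-2/d}\lambda(\psi)\gtrsim\epsilon .
\]
Summing over $n$ and using monotonicity, we get
$a_n\lesssim(1+\epsilon n)^{-d/2}$.
\end{proof}

The second lemma supplies the growth. Its first case adapts an argument of
Milnor \cite{Milnor}. Its second case is a familiar packing of balls along a
tripod; compare the exponent $\log_34$ in \cite{BFT}.

\begin{lemma}\label{lem:growth}
Suppose that \eqref{eq:T} holds and that a subgroup $H$ of finite index has
a homomorphism $h$ onto $\Z$. Then $\Gamma$ has property $(U_d)$ with
$d=1+\log_34>2$.
\end{lemma}

\begin{proof}
Let $N:=\ker h$ and fix $t$ with $h(t)=1$. Choose a finite set $F\subseteq N$
such that $F\cup\{t\}$ generates $H$. The sets $t^iFt^{-i}$, $i\in\Z$,
together generate $N$. If $N$ is finitely generated, enlarge $F$ so that it
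generates $N$ by itself. It suffices to show that
\begin{equation}\label{eq:inH}
|A^{3n}|\gtrsim n^d|A|
\end{equation}
for all finite symmetric $A$ with $F\cup\{o,t\}\subseteq A\subseteq H$.
Indeed, fix $j\ge2$ with $F\cup\{t\}\subseteq B(o,j)$. Given a finite
symmetric $A_0\supseteq B(o,1)$, apply \eqref{eq:inH} to $A:=A_0^j\cap H$.
Pigeonholing $A_0$ into cosets gives $|A|\ge|A_0|/[\Gamma:H]$. Thus
$|A_0^{3jn}|\gtrsim n^d|A_0|$, which implies $(U_d)$.

Put $D_1:=A^2\cap N$. We construct sets $D_1\subseteq D_2\subseteq\cdots$
with
\begin{equation}\label{eq:four}
D_k\subseteq A^{2k}\cap N\qquad\text{and}\qquad|D_{3k+3}|\ge4|D_k| .
\end{equation}

\emph{Suppose that $N$ is not finitely generated.} Take $D_k:=A^{2k}\cap N$.
There is some $g_k\in D_{k+1}\setminus\langle D_k\rangle$, for otherwise $t$
would normalize $\langle D_k\rangle$, which contains $F$ and would therefore
equal $N$. The four sets $D_k$, $g_kD_k$, $g_{k+1}D_k$ and $g_{k+1}g_kD_k$
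are then disjoint, and they lie in $D_{3k+3}$.

\emph{Suppose that $N$ is finitely generated.} Then $N$ is not virtually
cyclic. Otherwise, intersecting the finitely many subgroups of a suitable
index would give a characteristic subgroup $\langle z\rangle$ of finite index
in $N$, either trivial or infinite cyclic. We would have
$tzt^{-1}=z^{\pm1}$, and $\langle z,t^2\rangle$ would violate \eqref{eq:T}.

Take $D_k:=D_1^k$, the ball of radius $k$ in the Cayley graph of $(N,D_1)$.
This graph is infinite, locally finite and transitive, so it contains a
bi-infinite geodesic $\gamma$. A finitely generated group quasi-isometric to
$\Z$ is virtually cyclic \cite[I.8.29 and I.8.32]{BH}, so there are vertices
arbitrarily far from $\gamma$. Choose $y$ at distance exactly $2k+1$ from
$\gamma$, and let $\gamma(0)$ be a closest point to $y$. The four balls of
radius $k$ about $y$, $\gamma(0)$ and $\gamma(\pm(2k+1))$ are disjoint, and
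they lie within distance $3k+1$ of $\gamma(0)$. This proves \eqref{eq:four}
in both cases.

Starting from $1$, the $i$th iterate of $k\mapsto3k+3$ is less than
$3^{i+1}$, so \eqref{eq:four} gives $|D_n|\ge n^{\log_34}|D_1|/16$. The
inequality $|X+Y|\ge|X|+|Y|-1$ for finite nonempty sets of integers gives
$|h(A^n)|\ge n|h(A)|/2$. Also, each fiber of $h$ contains at most $|D_1|$
points of $A$. Since $A^{3n}\supseteq A^nD_n$, we obtain \eqref{eq:inH}:
\[
|A^{3n}|\ge|h(A^n)|\,|D_n|\ge\frac{n^d}{32}\,|h(A)|\,|D_1|
\ge\frac{n^d}{32}\,|A| .\qedhere
\]
\end{proof}

The third lemma handles the remaining amenable groups. The existence of
harmonic cocycles is due to Mok \cite{Mok} and Korevaar--Schoen \cite{KS}. We
include the short construction from \cite[Appendix]{Ozawa} and then average
covariances as in \cite{Ozawa,EO}. The use of a finite-dimensional cocycle to
find a map onto $\Z$ goes back to Shalom \cite{Shalom}.

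\begin{lemma}\label{lem:cocycle}
Suppose that $\Gamma$ is infinite, that $\|P\|=1$, and that no subgroup of
finite index maps onto $\Z$. Then there are a cocycle $b$ and an integer
$k\ge1$ such that
\[
\E[b(S_k)]=0,\qquad\E\|b(S_k)\|^2=1,\qquad
\E\bigl[\ip{v}{b(S_k)}^2\bigr]\le\tfrac25\|v\|^2\quad\text{for all }v.
\]
\end{lemma}

\begin{proof}
Take $\xi_j\ne0$ in the spectral subspace of $I-P$ for the interval
$[0,1/j]$, and put $b_j(x):=\xi_j(\,\cdot\,x)-\xi_j$. As $\xi_j$ is not
constant, we can scale it so that $\E\|b_j(S_1)\|^2=1$. By
\eqref{eq:energy},
\[
\|\E[b_j(S_1)]\|^2=\|(I-P)\xi_j\|^2\le1/(2j).
\]
By \eqref{eq:lip}, the kernels $\ip{b_j(x)}{b_j(y)}$ converge pointwise along
a subsequence. The limit is positive semidefinite, so it equals
$\ip{b(x)}{b(y)}$ for some vectors $b(x)$ with dense span in a Hilbert space.
The identity $\ip{b(gx)-b(g)}{b(gy)-b(g)}=\ip{b(x)}{b(y)}$ is inherited from
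the $b_j$. Hence $\pi(g)b(x):=b(gx)-b(g)$ defines a representation for which
$b$ is a cocycle, and $\E[b(S_1)]=0$ and $\E\|b(S_1)\|^2=1$.

Thus $b(S_n)$ is a martingale of mean zero, with increments
$\pi(S_n)b(S_n^{-1}S_{n+1})$. Its covariance operator
$Q_nv:=\E[\ip{v}{b(S_n)}\,b(S_n)]$ therefore satisfies
\[
Q_n=\sum_{i=0}^{n-1}\E\bigl[\pi(S_i)Q_1\pi(S_i)^{-1}\bigr]
=\sum_{i=0}^{n-1}P_\sigma^i\,Q_1,\qquad\operatorname{tr}Q_n=n,
\]
where $\sigma$ is the representation by conjugation on Hilbert--Schmidt
operators. By the spectral theorem, $Q_n/n$ converges in Hilbert--Schmidt
norm to a fixed point $Q$ of $P_\sigma$. The operator $Q$ is compact and
positive, has trace at most $1$, and commutes with $\pi$. If $\|Q\|\le1/3$,
then $b/\sqrt k$ has the required properties for large $k$.

Suppose that $\|Q\|>1/3$. The top eigenspace $E$ of $Q$ is then
$\pi$-invariant and has dimension $1$ or $2$. With $\Pi$ the orthogonal
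projection onto $E$, the formula $x\cdot v:=\pi(x)v+\Pi b(x)$ defines an
isometric action of $\Gamma$ on $E$. The orbit of $0$ is unbounded, since
$\ip{Q_nv}{v}\to\infty$ for nonzero $v\in E$. The elements preserving
orientation form a subgroup of index at most $2$, and their linear parts
commute. If these linear parts form an infinite group, that subgroup has an
infinite abelian quotient. If not, the elements acting by translations form a
subgroup of finite index with an infinite abelian quotient. In either case
the quotient is finitely generated and so maps onto $\Z$, contrary to
hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\|P\|<1$, then $\P[S_n\in B(o,r)]\le\min\{1,\|P\|^n\sqrt{V(r)}\}$.
Summing over $n$ gives $\E[L_r]\lesssim\log V(r)\lesssim r$.

If $\|P\|=1$ and a subgroup of finite index maps onto $\Z$, then
Lemmas~\ref{lem:nash} and~\ref{lem:growth} give
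$\E[L_r]\lesssim\sum_{n}(1+n/r^2)^{-d/2}\lesssim r^2$, because $d>2$.

In the remaining case, take $b$ and $k$ from Lemma~\ref{lem:cocycle}. We use
a standard Lyapunov function; compare the trace condition in \cite{PPS}. Let
\[
M_j:=b(S_{jk}),\qquad R_j:=r^2+\|M_j\|^2,
\]
and write $\E_j$ for expectation given $S_0,\dots,S_{jk}$. Conditionally, the
increment $Y:=M_{j+1}-M_j$ is an orthogonal image of a copy of $b(S_k)$. So
$Y$ is bounded, $\E_j[Y]=0$, $\E_j\|Y\|^2=1$, and
$\E_j[\ip{M_j}{Y}^2]\le\frac25R_j$. Write $R_{j+1}=R_j(1+Z)$, where
$Z=(2\ip{M_j}{Y}+\|Y\|^2)/R_j$. Uniformly in $j$ and $r$,
\[
Z=O(R_j^{-1/2}),\qquad\E_j[Z]=\frac1{R_j},\qquad
\E_j[Z^2]\le\frac8{5R_j}+O(R_j^{-3/2}).
\]
Near $0$, we have $(1+z)^{-1/5}=1-\frac15z+\frac3{25}z^2+O(|z|^3)$. Since
$R_j\ge r^2$, for all large $r$ we get
\[
\E_j\bigl[R_{j+1}^{-1/5}\bigr]
\le R_j^{-1/5}\Bigl(1-\frac1{125R_j}+O(R_j^{-3/2})\Bigr)
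\le R_j^{-1/5}-\frac1{200}R_j^{-6/5}.
\]
Take expectations and sum over $j$. As $R_0=r^2$, this yields
\begin{equation}\label{eq:lyap}
\sum_{j\ge0}\E\bigl[(R_j/r^2)^{-6/5}\bigr]\le200\,r^2 .
\end{equation}
If $S$ visits $B(o,r)$ at one of the $k$ times in $[jk,(j+1)k)$, then
$|S_{jk}|\le r+k$, and so $R_j\lesssim r^2$ by \eqref{eq:lip}. Thus
\eqref{eq:lyap} gives $\E[L_r]\lesssim r^2$ for large $r$, and monotonicity
of $L_r$ extends this to all $r\ge1$.
\end{proof}

\begin{remark}
The finite-range assumption can be dropped. Let $\widetilde S$ be any lazy
symmetric walk whose steps generate $\Gamma$. Its step law dominates
$\delta\mu$ for some $\delta>0$ and some finitely supported $\mu$ as above.
By \eqref{eq:energy}, $I-\widetilde P_\pi\ge\delta(I-P_\pi)$ for all $\pi$.
If $\|P\|<1$, then $\|\widetilde P\|<1$ and the first case applies unchanged.
In general, for $\phi(x)=\ip{\pi(x)\xi}{\xi}$, the fact that inversion
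reverses the order of positive operators gives
\[
\sum_n\E[\phi(\widetilde S_n)]
=\lim_{\eta\downarrow0}\ip{((1+\eta)I-\widetilde P_\pi)^{-1}\xi}{\xi}
\le\delta^{-1}\sum_n\E[\phi(S_n)].
\]
In the second case, use the function $\phi$ from Lemma~\ref{lem:nash}. In the
third, use $\phi:=(1+\|b\|^2/r^2)^{-6/5}$, which is positive definite as a
mixture of the Gaussians $e^{-s\|b\|^2}$; here \eqref{eq:lyap} bounds the sum
because $\E[\phi(S_n)]$ is nonincreasing. In both cases $\phi\ge0$
everywhere, $\phi\gtrsim1$ on $B(o,r)$, and the right-hand side is $O(r^2)$.
\end{remark}

\section{Volume of WSF components in balls}

For the forest, we need Lemma~\ref{lem:nash} with $d>4$, which
Lemma~\ref{lem:growth} does not provide. In this section only, we use the
following consequence of \cite[Corollary 11.2]{BGT}: if $\Gamma$ is not
virtually nilpotent, then for every $K$ there is $j$ such that $|A^2|>K|A|$
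for all finite $A\supseteq B(o,j)$.

\begin{proof}[Proof of Theorem~\ref{thm:wsf}]
A virtually nilpotent group has polynomial growth of integer degree. The
bound is trivial if the degree is at most $4$, and is in
\cite[Section 13]{BLPS} otherwise. So assume that $\Gamma$ is not virtually
nilpotent. Taking $K=32$ above and squaring $A^j$ repeatedly shows that
$\Gamma$ has property $(U_5)$. Let $S$ be lazy simple random walk. Then
\[
\sum_{n\ge0}(n+1)\,\P[S_n\in B(o,r)]\lesssim r^4 .
\]
This follows from Lemma~\ref{lem:nash} if $\|P\|=1$, and from the bound
$\min\{1,\|P\|^n\sqrt{V(r)}\}$ if $\|P\|<1$. In particular, $G$ is transient.

We finish as in \cite{LPSZ}. By Wilson's method rooted at infinity
\cite[Theorem 5.1]{BLPS}, $\P[x\in\tree]$ is at most the probability that the
paths of independent walks from $o$ and $x$ intersect. By symmetry, the
expected number of pairs of times at which their positions agree is
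$\sum_n(n+1)\P[S_n=x]$. Summing over $x\in B(o,r)$ gives the result.
\end{proof}

\end{document}
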